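\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\mult{mult}

\begin{document}

\title{Stability thresholds on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the stability threshold, or $\delta$-invariant, of every ample line bundle on every simple complex abelian surface. It is computed by the blow-up of a point, and we give a closed formula together with an algorithm that evaluates it from the N\'eron--Severi lattice. In Picard number one the answer is expressed through a Pell equation. In higher Picard number it can be irrational. The formula also holds on non-simple surfaces without elliptic curves of small degree; for instance, the theta divisor of every curve of genus two has threshold $36/17$. When there is an elliptic curve of small degree, we find the threshold outside one explicit range of degrees. Inside that range we prove an upper bound, which is attained on very general cyclic quotients of products of elliptic curves.
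\end{abstract}

\section*{Introduction}

Let $L$ be an ample line bundle on a smooth projective variety $X$. Its \emph{stability threshold} is
\[
\delta(L)=\inf_G\frac{a(G)}{S(G)}\,,\qquad S(G)=\frac1{\vol(L)}\int_0^\infty\vol(L-tG)\,dt\,,
\]
where $G$ runs through the prime divisors over $X$ and $a(G)$ is the log discrepancy. The invariant goes back to Fujita and Odaka \cite{FO}, and this description is due to Blum and Jonsson \cite{BJ}. For $L=-K_X$ it decides K-stability. For arbitrary $L$ it is the optimal exponent in the Moser--Trudinger inequality for K\"ahler potentials in $c_1(L)$, by a theorem of Zhang \cite{Zhang}.

On an abelian surface, the results of Abban and Zhuang \cite[Lemma~3.2]{AZ2} and of \cite{BJ} give
\[
\frac{3\,\eps(L)}{L^2}\le\delta(L)\le\frac3{\sqrt{L^2}}\,,
\]
where $\eps(L)$ is the Seshadri constant. This determines $\delta(L)$ when $\eps(L)=\sqrt{L^2}$, and product polarizations are covered by \cite{Zhuang}. However, Bauer and Szemberg \cite{BSz} showed that $\eps(L)<\sqrt{L^2}$ whenever $L^2$ is not a square. We know of no other case in which the threshold has been found. For the Jacobian of a curve of genus two, where $\eps=4/3$ by \cite{Steffens}, the inequalities leave the interval $[2,3/\sqrt2]$.

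Two difficulties have to be overcome. The first is that $\delta(L)$ depends on more curves than the Seshadri constant does. The second is that it depends on the tangent cones of these curves, which are not numerical data: a curve with too much of its tangent cone in one direction would make a weighted blow-up more efficient than the ordinary one. We show in Sect.~\ref{sec:tangent} that only elliptic curves behave in this way.

To state the result, let $\tau$ be the supremum of the multiplicities at $0$ of effective $\Q$-divisors numerically equivalent to $L$. Consider the irreducible curves $C_i$ whose multiplicity $m_i$ at $0$ satisfies $C_i^2<m_i^2$ and $L\cdot C_i<\tau m_i$. Their number will turn out to be at most the Picard number. Put
\[
t_i=\frac{L\cdot C_i}{m_i}\,,\qquad \mu_i=\frac{m_i}{\sqrt{m_i^2-C_i^2}}\,.
\]

\begin{introtheorem}\label{intro:main}
Let $L$ be an ample line bundle on an abelian surface $A$. Assume that $A$ is simple or, more generally, that $(L\cdot F)^2\ge L^2$ for all elliptic curves $F\subset A$. Then
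\begin{equation}\label{eq:main}
\delta(L)=\frac{6L^2}{3\tau L^2-\tau^3+\sum_i\mu_i^2(\tau-t_i)^3}\,.
\end{equation}
The numbers $\tau$, $t_i$ and $\mu_i$ can be computed by an algorithm from the lattice $\NS(A)$ and the class of $L$. The threshold $\delta(L)$ is rational or a quadratic irrational.
\end{introtheorem}

Irrational values do occur (Example~\ref{ex:irrational}), although Seshadri constants on abelian surfaces are always rational \cite{BSz}. In Picard number one we obtain a counterpart of Bauer's formula for the Seshadri constant \cite[Thm.~6.1]{Bauer}.

\begin{introcorollary}\label{intro:rank-one}
Suppose that $\NS(A)=\Z L$. If $L^2$ is a square, then $\delta(L)=3/\sqrt{L^2}$. Otherwise
\[
\delta(L)=\frac{6k\ell}{2\ell^2-1}\,,
\]
where $(\ell,k)$ is the smallest positive solution of $\ell^2-L^2k^2=1$.
\end{introcorollary}

For the types $(1,1),\dots,(1,6)$ the values are $\frac{36}{17}$, $\frac32$, $\frac{60}{49}$, $\frac{18}{17}$, $\frac{684}{721}$, $\frac{84}{97}$. In any Picard number, the formula yields an optimal lower bound.

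\begin{introcorollary}\label{intro:bound}
Under the assumptions of Thm.~\ref{intro:main},
\[
\delta(L)\cdot\sqrt{L^2}\ge\frac{36\sqrt2}{17}=2.9948\ldots
\]
Equality holds exactly when $L$ is numerically proportional to a line bundle of self-intersection $8$. In particular, $\delta(\Theta)=36/17$ for every irreducible principal polarization $\Theta$.
\end{introcorollary}

It remains to consider elliptic curves of small degree.

\begin{introtheorem}\label{intro:elliptic}
Let $L$ be an ample line bundle on an abelian surface $A$ and let $F\subset A$ be an elliptic curve. Put $e=L\cdot F$ and $r=L^2/e^2$.
\begin{itemize}
\item[\rm(i)] If $r\ge2$, then $\delta(L)=4e/L^2$.
\item[\rm(ii)] If $1<r<2$, then
\[
\delta(L)\le\frac{6r}{e\,\bigl(3r+1-\sqrt{1+6r-3r^2}\bigr)}\,.
\]
Equality holds if $A$ is very general among the surfaces $(F\times F')/\langle(\alpha,\beta)\rangle$, where $\alpha\in F$ and $\beta\in F'$ have the same order $n\ge2$.
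\end{itemize}
\end{introtheorem}

The bound in (ii) is not always attained (Example~\ref{ex:strict}), and we do not determine $\delta(L)$ for every surface in this range. All other polarized abelian surfaces are covered by Thm.~\ref{intro:main} or Thm.~\ref{intro:elliptic}(i).

All varieties are complex. We use the same letter for a class and its pull-back to a birational model, and we write $x_+=\max\{x,0\}$.

\section{Preliminaries on projective surfaces}

Let $X$ be a smooth projective surface, $L$ an ample line bundle and $x\in X$. The local threshold $\delta_x(L)$ is defined like $\delta(L)$, using only the divisors whose center contains $x$. On an abelian surface, $\delta(L)=\delta_0(L)$ by homogeneity.

Let $G$ be a smooth curve on $X$ through $x$, or the exceptional curve of a weighted blow-up of $x$ with coprime weights $p,q$. For $z\in G$ put $a_z=1/j$ if $z$ is a cyclic quotient singularity of order $j$ of the ambient surface, and $a_z=1$ if it is a smooth point. Write
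\[
L-tG=P(t)+N(t)\qquad(0\le t\le\tau_G)
\]
for the Zariski decomposition, where $\tau_G$ is the pseudoeffective threshold. Set
\[
S(G;z)=\frac1{L^2}\int_0^{\tau_G}(P(t)\cdot G)\,\bigl(P(t)\cdot G+2\,(N(t)\cdot G)_z\bigr)\,dt\,,
\]
where $(\ \cdot\ )_z$ is the local intersection number. We will use the adjunction inequality of Abban and Zhuang \cite[Thm.~3.2]{AZ1} in the following form; see also \cite[Sect.~1.7]{Calabi} and \cite{Fujita}.

\begin{proposition}\label{prop:AZ}
In this situation,
\[
\delta_x(L)\ge\min\Bigl\{\frac{a(G)}{S(G)}\,,\ \inf_{z\in G}\frac{a_z}{S(G;z)}\Bigr\}\,.
\]
\end{proposition}

For the ordinary blow-up this gives a simple criterion.

\begin{lemma}\label{lem:criterion}
Let $E$ be the exceptional curve of the blow-up of $x$. If
\[
2\,(N(t)\cdot E)_z\le N(t)\cdot E\qquad\text{for all } z\in E \text{ and } 0\le t<\tau_E\,,
\]
then $\delta_x(L)=2/S(E)$.
\end{lemma}

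\begin{proof}
Put $g(t)=P(t)\cdot E$. The derivative of $\vol(L-tE)$ is $-2g(t)$, so that
\begin{equation}\label{eq:moments}
\int_0^{\tau_E}g(t)\,dt=\frac{L^2}2\,,\qquad S(E)=\frac2{L^2}\int_0^{\tau_E}t\,g(t)\,dt\,.
\end{equation}
As $g(t)+N(t)\cdot E=t$, the assumption gives $S(E;z)\le S(E)/2$. Since $a(E)=2$, the claim follows from Prop.~\ref{prop:AZ}.
\end{proof}

Our second tool is the logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Miyaoka,KNS,Langer}. Its use for bounding singularities of curves is classical; see for instance \cite{Orevkov}.

\begin{proposition}\label{prop:BMY}
Let $D$ be a reduced simple normal crossing divisor on a smooth projective surface $Z$ such that $K_Z+D$ is big, and let $P$ be the nef part of $K_Z+D$. Then $P^2\le3\chi(Z\setminus D)$, where $\chi$ is the topological Euler characteristic. In particular, $(K_Z+D)^2<3\chi(Z\setminus D)$ if $K_Z+D$ is not nef.
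\end{proposition}

\section{Negative curves on blown-up abelian surfaces}

From now on $A$ is an abelian surface of Picard number $\rho$, and $Y\to A$ is the blow-up of the origin, with exceptional curve $E$. The lattice $\NS(Y)=\NS(A)\oplus\Z E$ has signature $(1,\rho)$, and $K_Y=E$. A \emph{negative curve} is an irreducible curve $C\subset Y$ with $C^2<0$. If $C\ne E$, then $C\cdot E\ge1$, because curves on $A$ have non-negative self-intersection. We call $C$ \emph{elliptic} if its image in $A$ is an elliptic curve.

\subsection{Numerical classes}

Let $\widetilde A$ be the blow-up of $A$ at the sixteen points of $A[2]$, and let $\pi:\widetilde A\to\operatorname{Km}(A)$ be the double cover of the Kummer K3 surface. The two self-intersection numbers in the next statement were found by Bauer and Schmidt \cite[Sect.~1]{BSch}; for the associated curves on Kummer surfaces compare \cite{RS}. We include a proof because we need the geometric information as well.

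\begin{proposition}\label{prop:types}
Let $C\ne E$ be a negative curve. Its strict transform on $\widetilde A$ is $\pi^*R$ for a smooth rational curve $R$, and one of the following holds.
\begin{itemize}
\item[\rm(a)] $C^2=-4$, the class of $C$ is divisible by $2$, and $C$ contains no point of $A[2]\setminus\{0\}$.
\item[\rm(b)] $C^2=-1$, and $C$ contains exactly three points of $A[2]\setminus\{0\}$, all of them smooth points of $C$.
\end{itemize}
\end{proposition}

\begin{proof}
The involution $-1$ acts trivially on $\NS(Y)$, so it preserves $C$. Hence the strict transform is $\pi^*R$ for an irreducible curve $R$. Let $\bar C\subset A$ be the image of $C$ and put $m_a=\mult_a\bar C$ for $a\in A[2]$. Then $2R^2=C^2-\sum_{a\ne0}m_a^2<0$. By adjunction, $R$ is a smooth rational curve with $R^2=-2$. Thus
\[
-C^2+\sum_{a\ne0}m_a^2=4\,.
\]
So at most three of the $m_a$ with $a\neq0$ are non-zero, and these equal $1$. If there are three, we are in case (b).

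Suppose there are fewer. As $\bar C$ is symmetric, the function $a\mapsto m_a-m_0 \bmod 2$ is a quadratic form on $A[2]\cong\mathbb F_2^4$ whose bilinear form is $c_1(\bar C)$ modulo $2$ (see \cite[Sect.~4.7]{BL}). A non-zero function of degree at most two on $\mathbb F_2^4$ is non-zero at four points or more. Therefore all $m_a$ are even, including $m_0$, and $c_1(\bar C)$ is divisible by $2$. This is case (a).
\end{proof}

\begin{definition}
A \emph{root} is a class $\gamma\in\NS(Y)$ with $\gamma^2=-1$. It is \emph{simple} if $\gamma$ or $2\gamma$ is the class of a negative curve.
\end{definition}

By Prop.~\ref{prop:types}, negative curves correspond bijectively to simple roots. A class $M-\mu E$ with $M\in\NS(A)$ is a root if and only if it solves the Pell-type equation
\[
\mu^2-M^2=1\,.
\]
In that case $\mu$ is odd. For a simple root other than $E$ we have $\mu=1$ if the curve is elliptic. Otherwise $M$ is ample and $\mu\ge3$.

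\begin{lemma}\label{lem:roots}
Let $P$ be a nef real class on $Y$ with $P^2>0$. The simple roots orthogonal to $P$ are pairwise orthogonal, and every root orthogonal to $P$ is one of them up to sign.
\end{lemma}

\begin{proof}
The space $P^\perp$ is negative definite. The product of two non-proportional roots in it is an integer of absolute value less than $1$, which proves the first claim.

Next we show that for any root $\gamma=M-\mu E$, one of the classes $\pm2\gamma$ is effective. As $M^2\ge0$, we may choose the sign so that $\gamma=E$, or so that $M$ is non-zero and effective. Only the case $\mu>0$ needs an argument. If $\mu=1$, then $M$ is a positive multiple of an elliptic curve through $0$, and $\gamma$ is effective. If $\mu>1$, we use the dimension count of \cite{BSz}. The square of a symmetric line bundle in the class $M$ has $M^2+2=\mu^2+1$ independent even sections. Vanishing to order $2\mu$ at $0$ imposes $1+3+\dots+(2\mu-1)=\mu^2$ conditions on them. So $2\gamma$ is effective.

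If $\gamma\cdot P=0$, all components of this divisor are orthogonal to $P$. Hence $\gamma=\sum c_j\gamma_j$ with pairwise orthogonal simple roots $\gamma_j$. The $c_j=-\gamma\cdot\gamma_j$ are integers with $\sum c_j^2=1$, and the second claim follows.
\end{proof}

\subsection{Tangent cones}\label{sec:tangent}

The divisor cut out on $E$ by a negative curve is the projectivized tangent cone of its image in $A$. The following bound is the main geometric step of the paper.

\begin{theorem}\label{thm:tangent}
Let $C\ne E$ be a negative curve that is not elliptic. Then
\[
2\,(C\cdot E)_z\le C\cdot E\qquad\text{for all } z\in E\,.
\]
\end{theorem}

\begin{proof}
Put $m=C\cdot E\ge3$. Let $\nu_1,\dots,\nu_n$ be the local intersection numbers at the points of $C\cap E$, and let $\nu$ be the largest of them. Set $b=0$ in case (a) of Prop.~\ref{prop:types} and $b=3$ in case (b), so that $C^2=b-4$.

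Since $R$ is smooth, $C$ is smooth away from $E$. Near $E$ the map $\pi$ has the form $(u,v)\mapsto(u,v^2)$ with $E=\{v=0\}$. At a point with $\nu_j\ge2$, the curve $C+E$ therefore has the local equation
\[
v\,(v^2-u^{\nu_j})=0\,.
\]
If $\nu\le2$, the claim can only fail for $\nu=2$ and $m=3$. In that case $C^2=-1$, so $C$ has arithmetic genus $2$, and it is singular. This is impossible, since a curve of geometric genus at most one on $A$ is an elliptic curve. We may thus assume $\nu\ge3$.

Let $Z\to Y$ be the minimal log resolution of $C+E$ and let $D$ be the reduced preimage of $C+E$. The divisor $K_Z$ is effective, and $D$ is the support of the pull-back of an ample curve on $A$. So $K_Z+D$ is big. We compute both sides of Prop.~\ref{prop:BMY}.

The curve $C\setminus E$ is a double cover of $\PP^1$ minus $n$ points, branched at $b$ points. With $\chi(Y)=1$ we get
\[
\chi(Z\setminus D)=1-2-\bigl(2(2-n)-b\bigr)=2n-5+b\,.
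\]

On $Y$ we have $(K_Y+C+E)^2=(C+2E)^2=4m-8+b$. Blowing up a point of multiplicity $c$ of the reduced boundary lowers this square by $(c-2)^2$. A point with $\nu_j=2$ is an ordinary triple point and lowers it by $1$. For $\nu_j\ge3$, the first blow-up lowers it by $1$ and leaves the germ $D_{\nu_j-2}$, where $D_l$ is given by $uv(v^2-u^l)=0$. Now
\begin{itemize}
\item $D_1$ is resolved by blowing up two triple points,
\item $D_2$ is an ordinary quadruple point,
\item for $l\ge3$, the germ $D_l$ has multiplicity four, and one blow-up turns it into $D_{l-2}$.
\end{itemize}
Resolving $D_l$ thus lowers the square by $2l$, and
\[
(K_Z+D)^2=4m-8+b-\sum_{\nu_j\ge2}(2\nu_j-3)\,.
\]

Over a point with $\nu_j\ge3$, the first exceptional curve meets the rest of $D$ only once. It has degree $-1$ with respect to $K_Z+D$, which is therefore not nef. Let $n_1\le m-\nu$ be the number of $j$ with $\nu_j=1$. Using Prop.~\ref{prop:BMY} and $m=\sum\nu_j$, we obtain
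\begin{align*}
0<3\chi(Z\setminus D)-(K_Z+D)^2&=2b-7+2n_1+\sum_{\nu_j\ge2}(3-2\nu_j)\\
&\le-1+2(m-\nu)+3-2\nu\,.
\end{align*}
Hence $2\nu<m+1$, as claimed.
\end{proof}

\section{Computation of stability thresholds on abelian surfaces}

Fix an ample line bundle $L$ on $A$ and write $V=L^2$. The number $\tau$ of the introduction is the pseudoeffective threshold of $L-tE$, and $\tau\ge\sqrt V$. For a simple root $\gamma=M-\mu E$ different from $E$ put $t(\gamma)=L\cdot M/\mu$, so that
\[
(L-tE)\cdot\gamma=\mu\,(t(\gamma)-t)\,.
\]
Let $\gamma_i=M_i-\mu_iE$ be the simple roots with $t_i:=t(\gamma_i)<\tau$. By Prop.~\ref{prop:types}, these $t_i$ and $\mu_i$ are the numbers defined in the introduction.

\subsection{The formula}

\begin{proposition}\label{prop:zariski}
The $\gamma_i$ are pairwise orthogonal, so there are at most $\rho$ of them. For $0\le t<\tau$, the Zariski decomposition $L-tE=P(t)+N(t)$ satisfies
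\[
N(t)\equiv\sum_i\mu_i(t-t_i)_+\,\gamma_i\,,\qquad \vol(L-tE)=V-t^2+\sum_i\mu_i^2(t-t_i)_+^2\,.
\]
The number $\tau$ is the smallest positive zero of the last expression.
\end{proposition}

\begin{proof}
The components of $N(t)$ are orthogonal to the nef and big class $P(t)$, so their simple roots are pairwise orthogonal by Lemma~\ref{lem:roots}. The coefficient of such a root $\gamma$ in $N(t)$ is then $-(L-tE)\cdot\gamma$. In particular $E$ does not occur. Conversely, a curve of negative degree on $L-tE$ is a component of $N(t)$. This proves the formula for $N(t)$, and the volume is $P(t)^2=(L-tE)^2-N(t)^2$.

Any two of the $\gamma_i$ occur together in $N(t)$ for $t$ close to $\tau$, so they are orthogonal. The last claim follows from the continuity of the volume.
\end{proof}

\begin{theorem}\label{thm:formula}
Suppose that for every $i$ with $\mu_i=1$ there is an index $j\ne i$ with $t_j\le t_i$. Then $\delta(L)=2/S(E)$, and this number is given by \eqref{eq:main}. The assumption holds if $(L\cdot F)^2\ge V$ for all elliptic curves $F\subset A$.
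\end{theorem}

\begin{proof}
We check the condition of Lemma~\ref{lem:criterion}. We have
\[
N(t)\cdot E=\sum_i\mu_i^2(t-t_i)_+\,.
\]
The curves belonging to the $\gamma_i$ are disjoint, so a point $z\in E$ lies on at most one of them, say the $i$-th. If this curve is not elliptic, then $2(N(t)\cdot E)_z\le\mu_i^2(t-t_i)_+$ by Thm.~\ref{thm:tangent}. If it is elliptic, then
\[
2(N(t)\cdot E)_z=2(t-t_i)_+\le(t-t_i)_++\mu_j^2(t-t_j)_+\,.
\]
In both cases the condition holds, and $\delta(L)=2/S(E)$. Integrating the volume in Prop.~\ref{prop:zariski} gives \eqref{eq:main}.

For the last claim, let $\mu_i=1$. Then $t_i$ is the degree of an elliptic curve, so $\sqrt V\le t_i<\tau$. The volume of $L-\sqrt V E$ is therefore positive. By Prop.~\ref{prop:zariski} this forces $t_j<\sqrt V$ for some $j$.
\end{proof}

\subsection{The algorithm}

If there are any $\gamma_i$, then the smallest $t_i$ is the Seshadri constant of $L$. An algorithm that finds it, along with the classes of its curves, was given by Schmidt \cite{Schmidt}. We need all of the $\gamma_i$, and we also need to recognize when the list is complete. For $0\le u<\tau$ put $\mathcal R(u)=\{\gamma_i\mid t_i\le u\}$.

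\begin{lemma}\label{lem:orthogonal}
For $0<u<\tau$, the roots orthogonal to $P(u)$ are exactly the elements of $\pm\mathcal R(u)$. Hence $\mathcal R(u)$ consists of the roots $\gamma$ with $\gamma\cdot P(u)=0$ and $\gamma\cdot E>0$.
\end{lemma}

\begin{proof}
The elements of $\mathcal R(u)$ are orthogonal to $P(u)$ by Prop.~\ref{prop:zariski}. Let $\gamma$ be another simple root orthogonal to $P(u)$. By Lemma~\ref{lem:roots} it is orthogonal to $N(u)$, and hence to $L-uE$. Then $\gamma\ne E$ and $t(\gamma)=u$, which is a contradiction. The statement for all roots follows from Lemma~\ref{lem:roots}.
\end{proof}

\begin{proposition}\label{prop:algorithm}
The classes $\gamma_i$ and the number $\tau$ can be computed from the lattice $\NS(A)$ and the class of $L$.
\end{proposition}

\begin{proof}
We start with $u=0$ and $\mathcal R(0)=\varnothing$. Suppose that $\mathcal R(u)$ is known for some rational $u<\tau$. Put
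\[
Q(t)=L-tE-\sum_{\gamma_i\in\mathcal R(u)}\mu_i(t-t_i)\gamma_i\,.
\]
We have $Q(t)^2\le\vol(L-tE)$ on $[u,\tau]$, so $Q(t)^2$ has a first zero $\tau'\in(u,\tau]$. We say that a root $\gamma$ \emph{crosses at} $t\in(u,\tau')$ if the function $\gamma\cdot Q$ vanishes at $t$ but not identically.

The classes $Q(t)$ and $P(t)$ agree from $u$ up to the next $t_i$, or up to $\tau$ if there is no further $t_i$. By Lemma~\ref{lem:orthogonal} there are two possibilities. If no root crosses, then the list is complete and $\tau=\tau'$. Otherwise the first crossing takes place at the next $t_i$, and the lemma determines $\mathcal R(t_i)$ by a finite search in a negative definite lattice. We then repeat the step with $u=t_i$. There are at most $\rho$ repetitions.

It remains to find the first crossing or to show that there is none. Let $\Pi\subset\NS(Y)_\Q$ be spanned by the $Q(t)$ with $t\in\Q$. If $\Pi$ is a line, no root crosses. Otherwise $\Pi$ has signature $(1,1)$. Put $\Lambda=\Pi\cap\NS(Y)$.

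Suppose first that $\tau'$ is rational. The quadratic form on $\Pi$ is then a product of rational linear forms. The projection $\gamma'$ of a crossing root $\gamma$ to $\Pi$ lies in the dual lattice of $\Lambda$, and $-1\le\gamma'^2<0$. A split binary form takes each non-zero value only finitely often on a lattice, so we can list all possible $\gamma'$. The vector $\gamma-\gamma'$ lies in a fixed lattice in the negative definite space $\Pi^\perp$ and has square at least $-1$. So we can list all crossing roots.

Now let $\tau'$ be irrational. Then $\Lambda$ is anisotropic, and the Pell equation provides an isometry $\varphi$ of $\Lambda$ of infinite order with positive eigenvalues. After passing to a power, $\varphi$ acts trivially on the discriminant group, so it extends to an isometry of $\NS(Y)$ that is the identity on $\Pi^\perp$. Replacing $\varphi$ by its inverse if necessary, we may assume that it maps the ray of $Q(u)$ to the ray of $Q(u')$ for some $u'\in(u,\tau')$. The images of the rays with parameter in $(u,u']$ under the powers of $\varphi$ cover all rays with parameter in $(u,\tau')$. So if any root crosses, then one crosses in $(u,u']$.

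Finally, a root orthogonal to $Q(t)$ has value $1$ for the positive definite form
\[
x\longmapsto\frac{2(x\cdot Q(t))^2}{Q(t)^2}-x^2\,.
\]
For $t\in[u,u']$ these forms have a computable uniform lower bound, so again the search is finite.
\end{proof}

The $t_i$ are rational, and $\tau$ is a zero of a non-zero rational polynomial of degree at most two. Together with Thm.~\ref{thm:formula} and Prop.~\ref{prop:algorithm}, this proves Thm.~\ref{intro:main}.

\subsection{Values and bounds}

\begin{proof}[Proof of Cor.~\ref{intro:rank-one}]
If $V$ is a square, then $\pm E$ are the only roots. So $\tau=\sqrt V$, and \eqref{eq:main} gives $3/\sqrt V$.

Otherwise a root $kL-\ell E$ with $k,\ell>0$ crosses at $kV/\ell=\sqrt{V(1-\ell^{-2})}$. The first crossing comes from the smallest solution of the Pell equation, and there is no second $\gamma_i$ because $\rho=1$. Thus $\mu_1=\ell$, $t_1=kV/\ell$ and $\tau=\ell/k$. The graph of $P(t)\cdot E$ bounds the triangle with vertices $(0,0)$, $(t_1,t_1)$ and $(\tau,0)$. By \eqref{eq:moments},
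\[
S(E)=\frac{t_1+\tau}3=\frac{2\ell^2-1}{3k\ell}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Cor.~\ref{intro:bound}]
Put $\eps_0=\sqrt{8V/9}$ and $\tau_0=V/\eps_0=9\eps_0/8$. If $\mu_i=1$, then $t_i\ge\sqrt V$ by assumption. If $\mu_i\ge3$, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
t_i\ge\sqrt{V(1-\mu_i^{-2})}\ge\eps_0\,.
\end{equation}
So $L-\eps_0E$ is nef. Intersecting it with $L-\tau E$ shows that $\tau\le\tau_0$.

The function $g(t)=P(t)\cdot E=t-\sum\mu_i^2(t-t_i)_+$ is concave and non-negative on $[0,\tau]$. We extend it by zero and compare it on $[0,\tau_0]$ with $g_0(t)=t-9(t-\eps_0)_+$. Both functions have integral $V/2$. Their difference $g-g_0$ vanishes on $[0,\eps_0]$, is concave on $[\eps_0,\tau]$ and is non-positive beyond $\tau$. Hence there is a $t^*$ with $(t-t^*)(g-g_0)\le0$ everywhere. By \eqref{eq:moments},
\[
S(E)\le\frac2V\int_0^{\tau_0}t\,g_0(t)\,dt=\frac{\eps_0+\tau_0}3=\frac{17}{24}\,\eps_0\,.
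\]
This is the asserted bound, and equality holds if and only if $g=g_0$.

If $g=g_0$, then some $t_i$ equals $\eps_0$. By \eqref{eq:hodge}, $M_i^2=8$ and $L$ is proportional to $M_i$. Conversely, let $L$ be proportional to an ample class $M$ with $M^2=8$. Then $2(M-3E)$ is effective by the proof of Lemma~\ref{lem:roots}, so $\tau=\tau_0$. Concavity gives $g\ge g_0$, and hence $g=g_0$.

An irreducible principal polarization $\Theta$ has degree at least $2$ on every elliptic curve, and $(2\Theta)^2=8$. This gives the last statement.
\end{proof}

\begin{example}\label{ex:irrational}
Let $(A,\Theta)$ be principally polarized with endomorphism ring $\Z[\sqrt2]$. Then $\NS(A)$ has an orthogonal basis $\Theta,B$ with $\Theta^2=2$ and $B^2=-4$. Take $L=5\Theta+B$, so that $V=46$.

The root $\gamma_1=2\Theta-3E$ is orthogonal to the nef and big class $\Theta-\frac43E$, so it is simple. It has $t_1=20/3<\sqrt{46}$. Its orthogonal complement is spanned by $3\Theta-4E$ and $B$. This lattice is even, so there is no other $\gamma_i$. For $t_1\le t\le\tau$ the volume is $8t^2-120t+446$, and we obtain
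\[
\tau=\frac{15-\sqrt2}2\,,\qquad\delta(L)=\frac{828}{1855+12\sqrt2}\,.
\]
\end{example}

\section{Elliptic curves of small degree}

We now prove Thm.~\ref{intro:elliptic}. Let $F$ be an elliptic curve through $0$, and put
\[
e=L\cdot F\,,\qquad r=\frac V{e^2}\,,\qquad s=\frac V{2e}\,.
\]

\begin{proof}[Proof of Thm.~\ref{intro:elliptic}\/{\rm(i)}]
The class $L-tF$ is nef for $t\le s$, and its square $V-2et$ vanishes at $t=s$. Hence $S(F)=s/2$, and $S(F;z)=e/2$ for all $z\in F$. Prop.~\ref{prop:AZ} gives $\min\{2/s,2/e\}\le\delta(L)\le2/s$. The condition $r\ge2$ says that $s\ge e$, and the claim follows.
\end{proof}

\subsection{Weighted blow-ups along the elliptic curve}

Assume that $1<r<2$. Choose local coordinates $(x,y)$ at $0$ with $F=\{y=0\}$. For a rational number $w=p/q\in(0,1)$ in lowest terms, let $G$ be the exceptional curve of the blow-up in which $x$ has weight $p$ and $y$ has weight $q$. Then $a(G)=p+q$ and $G^2=-1/(pq)$. The strict transform $\widetilde F=F-qG$ meets $G$ in a single point $z_1$, with $\widetilde F\cdot G=a_{z_1}=1/p$. Every other point of $G$ has $a_z\ge1/q$. We set
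\[
\xi_w=L-\Bigl(s-\frac{we}2\Bigr)F-epG\,.
\]

\begin{proposition}\label{prop:weighted}
The inequality of Thm.~\ref{intro:elliptic}\/{\rm(ii)} holds. It is an equality if $\xi_w$ is nef for all rational $w\in(0,1)$.
\end{proposition}

\begin{proof}
Put $T=s+we/2$, and note that $T>we$. For $0\le t\le T$ define
\[
N_t=(t-we)_+\widetilde F\,,\qquad P_t=L-tqG-N_t\,.
\]
Then $P_T=\xi_w$, $P_t\cdot L>0$ and $P_t\cdot G=\min\{t,we\}/p$. Moreover
\[
P_t^2=\begin{cases}V-t^2/w&\text{for }t\le we\,,\\ V+we^2-2et&\text{for }t\ge we\,,\end{cases}
\]
which is positive for $t<T$ and zero for $t=T$. Thus $\vol(L-tqG)\ge\vol(P_t)\ge P_t^2$. Integration gives
\begin{equation}\label{eq:weighted}
S(G)\ge p\,b_1(w)+q\,b_2(w)\,,\qquad b_1(w)=\frac e2-\frac{we^3}{6V}\,,\quad b_2(w)=\frac V{4e}+\frac{w^2e^3}{12V}\,.
\end{equation}
The equation $b_1(w)=b_2(w)$ reads $(w+1)^2=1+6r-3r^2$. It has a solution $w_0\in(0,1)$. Letting $w$ tend to $w_0$, we get
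\[
\delta(L)\le\frac1{b_1(w_0)}=\frac{6r}{e\,(3r-w_0)}\,,
\]
which is the asserted inequality.

Now suppose that $\xi_w$ is nef. For $t\ge we$, the class $P_t=\xi_w+(T-t)F$ is nef and orthogonal to $\widetilde F$. For $t\le we$ it is a convex combination of $L$ and $P_{we}$. So $P_t+N_t$ is the Zariski decomposition of $L-tqG$, we have $\tau_G=qT$, and \eqref{eq:weighted} is an equality. For $z\ne z_1$ we find
\[
S(G;z)=\frac q{p^2V}\int_0^T\min\{t,we\}^2\,dt=\frac{b_1(w)}q\,,
\]
while
\[
S(G;z_1)=\frac{b_1(w)}q+\frac e{pV}\Bigl(s-\frac{we}2\Bigr)^2=\frac{b_2(w)}p\,.
\]
By Prop.~\ref{prop:AZ}, $\delta(L)\ge\min\{1/b_1(w),1/b_2(w)\}$. We conclude by letting $w$ tend to $w_0$ again.
\end{proof}

\subsection{Cyclic quotients of products}

The next result completes the proof of Thm.~\ref{intro:elliptic}. We degenerate $F$ to a nodal curve. The argument on the limit is a direct version of the familiar one for the unique destabilizing subbundle of a parabolic bundle of rank two.

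\begin{proposition}\label{prop:cyclic}
Let $F'$ be an elliptic curve and $\beta\in F'$ a point of order $n\ge2$. For all but countably many pairs $(F,\alpha)$ of an elliptic curve and a point of order $n$, the following holds on $A=(F\times F')/\langle(\alpha,\beta)\rangle$: the class $\xi_w$ is nef for every ample $L$ and every rational $w\in(0,1)$.
\end{proposition}

\begin{proof}
We may fix $w$ and assume that $F$ and $F'$ are not isogenous. Then $L\equiv sF+\frac enF'$, since $F\cdot F'=n$ on $A$. Pull $\xi_w/e$ back along the \'etale cover $F\times F'\to A$. The result is the class
\[
\xi=(\mathrm{pt}\times F')+\frac{nw}2\,(F\times\mathrm{pt})-p\sum_{k\in\Z/n}G_k\,,
\]
where $G_k$ is the exceptional curve of the weighted blow-up at $(k\alpha,k\beta)$.

Let $(F,\alpha)$ vary in a Weierstrass family over an irreducible curve dominating the modular curve $X_1(n)$. We choose the family so that one fiber is a nodal cubic on which $\alpha$ is a primitive $n$-th root of unity $\zeta\in\mathbb G_m$. The weighted blow-ups take place in the smooth locus, so they form a flat family, and $\xi$ is a $\Q$-Cartier class on it. Nefness on one fiber implies nefness on all but countably many \cite[Prop.~1.4.14]{PAG}. It therefore suffices to treat the normalization of the special fiber. This is the weighted blow-up of $\PP^1\times F'$ at the points $(\zeta^k,k\beta)$.

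The components of the fibers over $F'$ have degree $1$, $0$ or $1/q$ with respect to $\xi$. For the remaining curves, let $u:\Gamma\to F'$ be a finite Galois cover by a smooth connected curve, and let $h:\Gamma\to\PP^1$ be a morphism. The degree of $\xi$ on the lift of $(h,u)$ is
\[
\Phi(h)=\deg h+\frac{nw}2\deg u-\sum_z c_z(h)\,.
\]
Here $z$ runs through the points with $u(z)=k\beta$ for some $k$, and
\[
c_z(h)=\min\bigl\{\mult_zh^*(\zeta^k),\ w\cdot\mult_zu^*(k\beta)\bigr\}\,.
\]
The graphs of two different morphisms $h,h'$ have intersection number $\deg h+\deg h'$, and the point $z$ contributes at least $\min\{c_z(h),c_z(h')\}$ to it. Consequently
\[
\Phi(h)+\Phi(h')\ge nw\deg u-\sum_z\max\{c_z(h),c_z(h')\}\ge0\,.
\]
So on a given $\Gamma$ there is at most one $h$ with $\Phi(h)<0$.

Suppose that some curve has negative degree with respect to $\xi$. Its Galois closure over $F'$ gives such an $h$. The function $\Phi$ is invariant under the Galois group, so $h$ descends to $F'$, and we may take $\Gamma=F'$. The morphism $z\mapsto\zeta^{-1}h(z+\beta)$ has the same value of $\Phi$, and hence $h(z+\beta)=\zeta h(z)$.

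If $h$ is constant, its value is $0$ or $\infty$, and $\Phi(h)=nw/2>0$. Otherwise its divisor of zeros is invariant under translation by $\beta$. Then $\deg h\ge n$, and $\Phi(h)\ge n+nw/2-nw>0$. Both cases contradict $\Phi(h)<0$.
\end{proof}

On special surfaces the threshold can be smaller than the bound.

\begin{example}\label{ex:strict}
Let $A=F\times F$, where $F$ has no complex multiplication, and let $L$ be the sum of the two factors and the diagonal. Then $V=6$, and each of the three curves has degree $e=2$, so $r=3/2$. These curves give three simple roots with $\mu_i=1$ and $t_i=2$. As $\rho=3$, there are no other $\gamma_i$. For $2\le t\le\tau$ the volume is $2(t-3)^2$, so $\tau=3$. Thm.~\ref{thm:formula} applies and gives $\delta(L)=6/5$, whereas the bound of Thm.~\ref{intro:elliptic}(ii) is $9/(11-\sqrt{13})=1.217\ldots$
\end{example}

\end{document}
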